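# Cut-free completeness for the provability logic D by a translation into GL

Claude

*Autonomous unpublished manuscript*

## Abstract

The provability logic **D** consists of the formulas that hold at the bottom of every GL-model extended downward by an infinite chain and a limit point. Kashima, Kurahashi, Iwata and Morioka gave two sequent calculi for **D**. They proved that one is complete without cuts and the other with analytic cuts only, for chains of any limit length. We give a simpler proof of this theorem. We use a translation that unfolds $\Box\varphi$ into $\Box\varphi\land\varphi$ at negative positions and leaves positive boxes alone. One induction on formulas shows that the translation controls truth along a constant chain. This replaces the saturation arguments and treats both calculi at once. The Hilbert-style axiomatizations of **D**, and their generalization to other classes of frames, follow from the same lemmas.

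## 1 Introduction

Take a transitive, converse well-founded Kripke model and a world $t_0$ in it. Below $t_0$, attach a chain $t_1,t_2,\dots$, the *tail*, and below the whole tail attach one more world, the *bottom*. Beklemishev [3] showed that Japaridze's provability logic **D** is complete for truth at the bottom of such models. It lies between the Gödel–Löb logic **GL** and Solovay's logic **S** [14].

Kashima, Kurahashi, Iwata and Morioka [7] introduced two sequent calculi, $\mathbf D^2_{\rm seq}$ and $\mathbf D^3_{\rm seq}$, for **D**. Their main theorem says that both are sound and complete for tails of any limit length, that $\mathbf D^3_{\rm seq}$ needs no cuts, and that $\mathbf D^2_{\rm seq}$ needs only analytic cuts. The second calculus has since been used in [9] and mechanized in [10].

The proof in [7] extends that of Kashima and Kato [6] for **S**. It defines four kinds of saturated unprovable sequents. From these it builds countermodels, with truth lemmas, for **S** and for each of the two calculi. A syntactic cut-elimination for $\mathbf D^3_{\rm seq}$ is also given there. It rests on Kushida's cut-elimination for **S** [8], which Sierra Miranda and Studer [13] have reproved using non-well-founded proofs.

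The idea of this paper is to compute from a formula $\varphi$ two formulas $\varphi^-$ and $\varphi^+$ such that
$$t_0\models\varphi^-\ \Longrightarrow\ t_\alpha\models\varphi\ \Longrightarrow\ t_0\models\varphi^+$$
whenever all the attached worlds $t_\alpha$ copy the valuation of $t_0$. This statement mentions no calculus. It reduces truth of a boxed sequent at the bottom to the validity of a single sequent in **GL**, and proofs in both calculi can be read off from that sequent. No saturated sequents and no prior theorem about **S** or **D** are needed. The only outside result used for the main theorem is the cut-free completeness of **GL**, which [7] also assumes. Our cut-elimination is semantic; it does not give a stepwise reduction procedure.

Several ingredients are older. Constant tails go back to Visser [15], and attaching one to a GL-countermodel is the method of [6, 7]. Our translation can be viewed as a closed form of their saturation procedure. The reflection formulas in Lemma 4.2 are those of Solovay's reduction of **S** to **GL** [14]. The case distinction in Lemma 4.4 follows [7, Lemma 4.7], where the cuts are not required to be analytic. Translations that depend on polarity and imitate a sequent rule were used for other modal logics by Balbiani and Herzig [2] and by Demri and Goré [5]. We do not know of an earlier use of the present translation.

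Sections 2 and 3 define the models and calculi and state the main theorem. Section 4 introduces the translation and obtains proofs from it. Section 5 proves the main theorem. Sections 6 and 7 recover the results of [7] on Hilbert-style systems and on arbitrary classes of frames.

## 2 Preliminaries

Formulas are built from propositional variables and $\bot$ by $\to$ and $\Box$. The other connectives are abbreviations. Capital Greek letters denote finite sets of formulas, $\Box\Gamma=\{\Box\gamma\mid\gamma\in\Gamma\}$, and $\mathrm{Sub}(\Gamma)$ is the set of subformulas of members of $\Gamma$. The *size* of a formula is its number of symbols.

In a Kripke model $\langle W,\prec,V\rangle$, we call $y$ a *successor* of $x$ if $x\prec y$. Thus $x\models\Box\varphi$ means that $\varphi$ is true at every successor of $x$. A *GL-model* is a model in which $\prec$ is transitive and has no infinite ascending sequence.

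**Definition 2.1.** Let $\lambda$ be a limit ordinal and $t_0$ a world of a Kripke model $M$. A *$\lambda$-extension of $M$ at $t_0$* is obtained by adding new worlds $t_\alpha$ $(0<\alpha\le\lambda)$ with arbitrary valuations. The old worlds keep their successors and valuations, and
$$\text{the successors of }t_\alpha\text{ are the }t_\beta\text{ with }\beta<\alpha\text{ and the successors of }t_0.\tag{$*$}$$
The world $t_\lambda$ is the *bottom*. The extension is *constant* if every $t_\alpha$ with $\alpha<\lambda$ has the valuation of $t_0$. It is *strongly constant* if $t_\lambda$ has this valuation too. A formula is *eventually true* if it is true at $t_\alpha$ for all sufficiently large $\alpha<\lambda$.

Note that $(*)$ also holds for $\alpha=0$. The old worlds satisfy the same formulas as before, and the bottom is a successor of no world. A $\lambda$-extension of a GL-model is again a GL-model: transitivity follows from $(*)$, and along an ascending sequence the indices decrease until the sequence enters $M$.

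## 3 Sequent calculi

We recall the calculi of [7]. There are *GL-sequents* $\Gamma\Rightarrow\Delta$, *S-sequents* $\Gamma\Rightarrow_S\Delta$ and *D-sequents* $\Gamma\Rightarrow_D\Delta$. For each of the three arrows $\rhd$, the system $\mathbf{LK}_\rhd$ has the initial sequents $\varphi\rhd\varphi$ and $\bot\rhd{}$, weakening on both sides, and the rules
$$\frac{\Gamma\rhd\Delta,\varphi\qquad\psi,\Gamma\rhd\Delta}{\varphi\to\psi,\Gamma\rhd\Delta}\ (\to\text{left})\qquad
\frac{\varphi,\Gamma\rhd\Delta,\psi}{\Gamma\rhd\Delta,\varphi\to\psi}\ (\to\text{right})\qquad
\frac{\Gamma\rhd\Delta,\varphi\qquad\varphi,\Pi\rhd\Sigma}{\Gamma,\Pi\rhd\Delta,\Sigma}\ (\text{cut}).$$
The remaining rules are
$$\frac{\Gamma,\Box\Gamma,\Box\varphi\Rightarrow\varphi}{\Box\Gamma\Rightarrow\Box\varphi}\ (\text{GL}\Box)\qquad
\frac{\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow_S\Delta}\ (\text{GLtoS})\qquad
\frac{\varphi,\Gamma\Rightarrow_S\Delta}{\Box\varphi,\Gamma\Rightarrow_S\Delta}\ (\text{S}\Box\text{left})$$
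$$\frac{\Gamma,\Box\Gamma\Rightarrow\Box\Delta}{\Box\Gamma\Rightarrow_D\Box\Delta}\ (\text{GLtoD})\qquad
\frac{\Box\Gamma\Rightarrow_S\Box\Delta}{\Box\Gamma\Rightarrow_D\Box\Delta}\ (\text{StoD}).$$
The four calculi are
$$\begin{aligned}
\mathbf{GL}_{\rm seq}&=\mathbf{LK}_{\Rightarrow}+(\text{GL}\Box),\\
\mathbf S_{\rm seq}&=\mathbf{GL}_{\rm seq}+\mathbf{LK}_{\Rightarrow_S}+(\text{GLtoS})+(\text{S}\Box\text{left}),\\
\mathbf D^2_{\rm seq}&=\mathbf{GL}_{\rm seq}+\mathbf{LK}_{\Rightarrow_D}+(\text{GLtoD}),\\
\mathbf D^3_{\rm seq}&=\mathbf S_{\rm seq}+\mathbf{LK}_{\Rightarrow_D}+(\text{StoD}).
\end{aligned}$$
In each of them, a proof of a GL-sequent uses only rules of $\mathbf{GL}_{\rm seq}$. A $\mathbf D^2_{\rm seq}$-proof is *analytic* if each of its cuts is between D-sequents and has a cut formula $\Box\varphi$ that is a subformula of the conclusion of that cut.

A sequent $\Gamma\rhd\Delta$ is *true* at a world if $\bigwedge\Gamma\to\bigvee\Delta$ is true there. It is *GL-valid* if it is true at every world of every GL-model. We use the following classical result.

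**Proposition 3.1** (Sambin and Valentini [11], Avron [1]). *Every sequent provable in $\mathbf{GL}_{\rm seq}$ is GL-valid, and every GL-valid GL-sequent has a cut-free proof in $\mathbf{GL}_{\rm seq}$.*

The main theorem combines Theorems 5.7 and 5.8 of [7]. It includes the equivalence of the two calculi and cut-elimination for $\mathbf D^3_{\rm seq}$, which are Theorems 4.5 and 4.8 there.

**Theorem 3.2** (Soundness, cut-free completeness and analytic completeness). *Fix a limit ordinal $\lambda$. The following conditions on a D-sequent $\Psi\Rightarrow_D\Phi$ are equivalent.*

1. *It is provable in $\mathbf D^2_{\rm seq}$.*
2. *It has an analytic proof in $\mathbf D^2_{\rm seq}$.*
3. *It is provable in $\mathbf D^3_{\rm seq}$.*
4. *It has a cut-free proof in $\mathbf D^3_{\rm seq}$.*
5. *It is true at the bottom of every $\lambda$-extension of every GL-model.*
6. *It is true at the bottom of every constant $\lambda$-extension of every GL-model.*

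## 4 The translation

**Definition 4.1.** Put $\varphi^-=\varphi^+=\varphi$ if $\varphi$ is a variable or $\bot$, and
$$\begin{aligned}
(\varphi\to\psi)^-&=\varphi^+\to\psi^-, &\qquad (\Box\varphi)^-&=\Box\varphi\land\varphi^-,\\
(\varphi\to\psi)^+&=\varphi^-\to\psi^+, &\qquad (\Box\varphi)^+&=\Box\varphi.
\end{aligned}$$
The translations are applied to sets member by member.

**Lemma 4.2.** *The formulas $\varphi^-\leftrightarrow\varphi$ and $\varphi^+\leftrightarrow\varphi$ are tautological consequences of the formulas $\Box\psi\to\psi$ with $\Box\psi\in\mathrm{Sub}(\varphi)$.*

*Proof.* By induction on $\varphi$. The only nontrivial case is $(\Box\psi)^-=\Box\psi\land\psi^-$. This is equivalent to $\Box\psi\land\psi$ by the induction hypothesis, and hence to $\Box\psi$. ∎

The next two lemmas turn the GL-validity of a translated sequent into proofs.

**Lemma 4.3** (Cut-free proofs). *If $\Theta,\Gamma^-\Rightarrow\Delta^+$ is GL-valid, then $\Theta,\Gamma\Rightarrow_S\Delta$ has a cut-free proof in $\mathbf S_{\rm seq}$.*

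*Proof.* By induction on the total size of $\Gamma$ and $\Delta$, for all $\Theta$. In each case, $\Gamma'$ or $\Delta'$ is what remains after the displayed formula is removed.

- If $\varphi\to\psi\in\Gamma$, then $\Theta,\Gamma'^-\Rightarrow\Delta^+,\varphi^+$ and $\Theta,\psi^-,\Gamma'^-\Rightarrow\Delta^+$ are GL-valid. Apply the induction hypothesis and ($\to$left).
- If $\varphi\to\psi\in\Delta$, then $\Theta,\varphi^-,\Gamma^-\Rightarrow\Delta'^+,\psi^+$ is GL-valid. Apply the induction hypothesis and ($\to$right).
- If $\Box\varphi\in\Gamma$, then $\Theta,\Box\varphi,\varphi^-,\Gamma'^-\Rightarrow\Delta^+$ is GL-valid. The induction hypothesis, with $\Theta\cup\{\Box\varphi\}$ for $\Theta$, gives $\Theta,\Box\varphi,\varphi,\Gamma'\Rightarrow_S\Delta$. Apply (S$\Box$left).

If none of these cases applies, then $\Gamma^-=\Gamma$ and $\Delta^+=\Delta$. Use Proposition 3.1 and (GLtoS). ∎

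**Lemma 4.4** (Analytic proofs). *If $(\Box\Gamma)^-\Rightarrow\Box\Delta$ is GL-valid, then $\Box\Gamma\Rightarrow_D\Box\Delta$ has an analytic proof in $\mathbf D^2_{\rm seq}$.*

*Proof.* Let $B=\{\psi\mid\Box\psi\in\mathrm{Sub}(\Box\Gamma,\Box\Delta)\}$. For every partition $B=\Pi\uplus\Sigma$, the sequent
$$\Gamma,\Pi,\Box\Gamma,\Box\Pi\Rightarrow\Box\Delta,\Box\Sigma\tag{$\dagger$}$$
is GL-valid. Indeed, at a world where it is false, each $\psi\in B$ has $\psi$ true or $\Box\psi$ false, so $\Box\psi\to\psi$ is true. By Lemma 4.2, that world also falsifies $(\Box\Gamma)^-\Rightarrow\Box\Delta$.

Proposition 3.1 and (GLtoD) now give cut-free proofs of all the sequents
$$\Box\Gamma,\Box\Pi\Rightarrow_D\Box\Delta,\Box\Sigma.$$
A cut on $\Box\psi$ between the sequents for $(\Pi',\Sigma'\cup\{\psi\})$ and $(\Pi'\cup\{\psi\},\Sigma')$ gives the sequent for $(\Pi',\Sigma')$. Removing the members of $B$ one at a time in this way, we reach $\Box\Gamma\Rightarrow_D\Box\Delta$. The cuts are analytic because every conclusion contains $\Box\Gamma$ and $\Box\Delta$. ∎

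## 5 Cut-free completeness

We need one semantic lemma for soundness and one for completeness. Both hold for extensions of arbitrary Kripke models.

**Lemma 5.1.** *In a $\lambda$-extension, each $\Box\varphi\to\varphi$ is eventually true, and each $\Box\varphi$ eventually has the truth value that it has at the bottom. Hence a Boolean combination of boxed formulas is eventually true if and only if it is true at the bottom.*

*Proof.* If $t_\lambda\models\Box\varphi$, then by $(*)$ both $\varphi$ and $\Box\varphi$ are true at every $t_\alpha$ with $\alpha<\lambda$. Otherwise $\varphi$ is false at some successor of $t_\lambda$. By $(*)$, this world is a successor of $t_\alpha$ for all sufficiently large $\alpha<\lambda$, and $\Box\varphi$ is false at those $t_\alpha$. The last assertion follows because $\lambda$ is a limit. ∎

**Lemma 5.2** (Sandwich lemma). *In a strongly constant $\lambda$-extension, for every $\varphi$ and every $\alpha\le\lambda$,*
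$$t_0\models\varphi^-\ \Longrightarrow\ t_\alpha\models\varphi\ \Longrightarrow\ t_0\models\varphi^+.$$

*Proof.* By induction on $\varphi$, for all $\alpha$ at once. The cases of variables and $\bot$ are immediate.

Let $\varphi=\psi\to\sigma$. If $t_0\models\psi^+\to\sigma^-$ and $t_\alpha\models\psi$, we obtain in turn $t_0\models\psi^+$, $t_0\models\sigma^-$ and $t_\alpha\models\sigma$. If $t_\alpha\models\psi\to\sigma$ and $t_0\models\psi^-$, we obtain in turn $t_\alpha\models\psi$, $t_\alpha\models\sigma$ and $t_0\models\sigma^+$.

Let $\varphi=\Box\psi$. If $t_0\models\Box\psi\land\psi^-$, then $\psi$ is true at the successors of $t_0$ and, by the induction hypothesis, at every $t_\beta$. So $t_\alpha\models\Box\psi$ by $(*)$. If $t_\alpha\models\Box\psi$, then $t_0\models\Box\psi$, again by $(*)$. ∎

*Proof of Theorem 3.2.* The implications $(2)\Rightarrow(1)$, $(4)\Rightarrow(3)$ and $(5)\Rightarrow(6)$ are immediate.

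*(Proof of $(1)\Rightarrow(3)$.)* The rule (GLtoD) is derived in $\mathbf D^3_{\rm seq}$ by (GLtoS), then (S$\Box$left) for each member of $\Gamma$, then (StoD).

*(Proof of $(3)\Rightarrow(5)$.)* Fix a $\lambda$-extension of a GL-model. It is itself a GL-model, so provable GL-sequents are true everywhere in it. By induction on proofs, provable S-sequents are eventually true and provable D-sequents are true at the bottom. Indeed, the **LK**-rules preserve truth at each world, (GLtoS) is covered by what was just said, and (S$\Box$left) and (StoD) are covered by Lemma 5.1.

*(Proof that $(6)$ implies $(2)$ and $(4)$.)* We use induction on the total size of $\Psi$ and $\Phi$. Suppose first that one of them contains an implication. Then the sequent is the conclusion of ($\to$left) or ($\to$right) with smaller premises, which are true wherever the conclusion is. The induction hypothesis applies to these premises.

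Otherwise the sequent has the form
$$P,\Box\Gamma\Rightarrow_D Q,\Box\Delta,$$
where $P$ and $Q$ consist of variables and possibly $\bot$. If $\bot\in P$ or $P\cap Q\ne\emptyset$, it is a weakening of an initial sequent. In the remaining case, we claim that
$$(\Box\Gamma)^-\Rightarrow\Box\Delta\quad\text{is GL-valid.}$$

Suppose it is false at a world $t_0$ of a GL-model, and take the strongly constant $\lambda$-extension at $t_0$. Since $(\Box\Delta)^+=\Box\Delta$, Lemma 5.2 makes every member of $\Box\Gamma$ true and every member of $\Box\Delta$ false at $t_\lambda$. Change the valuation at $t_\lambda$ so that exactly the variables in $P$ are true there. This affects no boxed formula, because $t_\lambda$ is a successor of no world. We obtain a constant $\lambda$-extension whose bottom falsifies $\Psi\Rightarrow_D\Phi$, contrary to (6). This proves the claim.

Now Lemma 4.4 and weakening give (2). Lemma 4.3 with $\Theta=\emptyset$, followed by (StoD) and weakening, gives (4). ∎

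**Remark 5.3.** Cuts can also be eliminated from proofs of S-sequents. A provable $\Gamma\Rightarrow_S\Delta$ is eventually true, as shown in $(3)\Rightarrow(5)$. So $\Gamma^-\Rightarrow\Delta^+$ is GL-valid by Lemma 5.2, and Lemma 4.3 applies.

**Remark 5.4.** The proof shows why $\mathbf D^2_{\rm seq}$ needs cuts. Its rule (GLtoD) unfolds the antecedent once, whereas $(\Box\Gamma)^-$ unfolds it recursively. For example, $\Box\Box\Box p\Rightarrow_D\Box p$ has no cut-free $\mathbf D^2_{\rm seq}$-proof [7, Theorem 4.9], while $\Box p$ is a conjunct of $(\Box\Box\Box p)^-$. If the premise of (GLtoD) is replaced with $(\Box\Gamma)^-\Rightarrow\Box\Delta$, we get a cut-free calculus for **D** with only two kinds of sequents. It is sound by Lemma 4.3 and complete by the claim above.

## 6 Hilbert-style systems for D

Let **GL** be the set of theorems of $\mathbf K+\Box(\Box\varphi\to\varphi)\to\Box\varphi$. By Segerberg's theorem (see [4]), these are exactly the formulas true at all worlds of all GL-models. The system $\mathbf D_{\rm H}$ has modus ponens as its only rule. Its axioms are the members of **GL**, the formula $\neg\Box\bot$, and the formulas $\Box(\Box\varphi\lor\Box\psi)\to\Box\varphi\lor\Box\psi$.

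**Theorem 6.1.** *The conditions of Theorem 3.2 are equivalent to $\mathbf D_{\rm H}\vdash\bigwedge\Psi\to\bigvee\Phi$.*

*Proof.* The members of **GL** are true at the bottom of every $\lambda$-extension of a GL-model. The other axioms are Boolean combinations of boxed formulas and have the form $\Box\sigma\to\sigma$. They are therefore true at the bottom by Lemma 5.1. So provability in $\mathbf D_{\rm H}$ implies (5).

For the converse, we first recall the proof of a fact from [3]: $\mathbf D_{\rm H}\vdash\Box\delta\to\delta$ for every disjunction $\delta$ of boxed formulas. For the empty disjunction, this is $\neg\Box\bot$. If it holds for $\delta$, then $\mathbf D_{\rm H}$ proves each implication in the chain
$$\Box(\delta\lor\Box\varphi)\ \to\ \Box(\Box\delta\lor\Box\varphi)\ \to\ \Box\delta\lor\Box\varphi\ \to\ \delta\lor\Box\varphi.$$
The first belongs to **GL** because $\delta\to\Box\delta$ does, the second is an axiom, and the third follows from the hypothesis.

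Now we use induction on a $\mathbf D^2_{\rm seq}$-proof of $\Psi\Rightarrow_D\Phi$. The **LK**-rules are tautological inferences. In the case of (GLtoD), the premise $\Gamma,\Box\Gamma\Rightarrow\Box\Delta$ is GL-valid. By transitivity, $\bigwedge\Box\Gamma\to\Box\bigvee\Box\Delta$ belongs to **GL**. The fact above then gives $\mathbf D_{\rm H}\vdash\bigwedge\Box\Gamma\to\bigvee\Box\Delta$. ∎

The other two Hilbert-style systems of [7] are the case $L=\mathbf{GL}$ of the next section.

## 7 Generalization

Let $\mathcal F$ be a class of Kripke frames. An *$\mathcal F$-model* is a model based on one of them. Let $L$ be the set of formulas true at all worlds of all $\mathcal F$-models. Fix a limit ordinal $\lambda$, and let "extension" mean a $\lambda$-extension of an $\mathcal F$-model. As in [7], we assume that $L$ is *$\lambda$-tail-sound*: every member of $L$ is eventually true in every extension. This holds for the class of GL-frames.

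Define three sets by closing under modus ponens:

- $\mathbf S[L]$ is generated by $L$ and all formulas $\Box\varphi\to\varphi$.
- $\mathbf D^2[L]$ is generated by the tautologies and the formulas $\bigwedge\Box\Gamma\to\bigvee\Box\Delta$ such that $\bigwedge(\Gamma,\Box\Gamma)\to\bigvee\Box\Delta\in L$.
- $\mathbf D^3[L]$ is generated by the tautologies and the formulas $\bigwedge\Box\Gamma\to\bigvee\Box\Delta$ that belong to $\mathbf S[L]$.

The next two theorems are Theorems 7.3 and 7.4 of [7], with condition (6) added to the first.

**Theorem 7.1.** *The following conditions are equivalent.*

1. $\varphi\in\mathbf S[L]$.
2. *$\varphi$ is eventually true in every extension.*
3. *$\varphi$ is eventually true in every constant extension.*
4. *$\varphi$ is eventually true in every strongly constant extension.*
5. *$\varphi$ is true at the bottom of every strongly constant extension.*
6. $\varphi^+\in L$.

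*Proof.* Tail-soundness and Lemma 5.1 give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is immediate. Every formula is a Boolean combination of variables and boxed formulas, so Lemma 5.1 and strong constancy give $(4)\Rightarrow(5)$. Lemma 5.2 gives $(5)\Rightarrow(6)$, and Lemma 4.2 gives $(6)\Rightarrow(1)$. ∎

**Theorem 7.2.** *The following conditions are equivalent.*

1. $\varphi\in\mathbf D^2[L]$.
2. $\varphi\in\mathbf D^3[L]$.
3. *$\varphi$ is true at the bottom of every extension.*
4. *$\varphi$ is true at the bottom of every constant extension.*

*Proof.* Each generator of $\mathbf D^2[L]$ is a generator of $\mathbf D^3[L]$, because $\mathbf S[L]$ contains $\Box\gamma\to\gamma$ for $\gamma\in\Gamma$. This gives $(1)\Rightarrow(2)$. Theorem 7.1 and Lemma 5.1 give $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is immediate.

For $(4)\Rightarrow(1)$, apply to the sequent ${}\Rightarrow_D\varphi$ the argument for $(6)\Rightarrow(2)$ of Theorem 3.2, including Lemma 4.4. Read "GL-model" as "$\mathcal F$-model", and read "$\Gamma\Rightarrow_D\Delta$ has an analytic proof" as "$\bigwedge\Gamma\to\bigvee\Delta\in\mathbf D^2[L]$". Lemmas 4.2 and 5.2 hold for arbitrary models, and the **LK**-rules are tautological inferences. Proposition 3.1 was used only to pass from the validity of $(\dagger)$ to the conclusion of (GLtoD). Here the validity of $(\dagger)$ says exactly that this conclusion is a generator of $\mathbf D^2[L]$. ∎

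**Remark 7.3.** As noted in [13], the usual reduction of $\mathbf S=\mathbf S[\mathbf{GL}]$ to **GL** does not preserve the polarity of variables. Ours does. If $\varphi\to\psi\in\mathbf S$, then $\varphi^-\to\psi^+\in\mathbf{GL}$ by Theorem 7.1. This implication has a Lyndon interpolant in **GL** [12, Theorem 4.1], which by Lemma 4.2 is a Lyndon interpolant of $\varphi\to\psi$ in **S**. This recovers the non-uniform case of the interpolation theorem of [13].
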